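\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{thm}
\newtheorem{sublem}[equation]{Lemma}
\newtheorem{subcor}[equation]{Corollary}
\newtheorem{subthm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\theoremstyle{remark}
\newtheorem{subrem}[equation]{Remark}

\newcommand{\D}{\mathsf D}
\newcommand{\Dbc}{\mathsf D^{\mathsf b}_{\mathsf c}}
\newcommand{\Dfl}{\mathsf D^{\mathsf b}_{\mathsf{fl}}}
\newcommand{\R}{\mathsf R}
\newcommand{\Lotimes}{\otimes^{\mathsf L}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pr}[2]{\langle #1,\,#2\rangle}
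\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathsf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cmd}{cmd}
\DeclareMathOperator{\Perf}{Perf}

\begin{document}

\title[Derived invariance of dimension and Bass numbers]{Derived invariance of dimension and Bass numbers for noetherian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Derived equivalence, Krull dimension, Cohen--Macaulay scheme, Bass numbers, Matlis duality, dualizing complex.}
\subjclass[2020]{Primary: 14F08. Secondary: 13D09, 13H10}

\begin{abstract}
An exact equivalence between the derived categories of two noetherian schemes determines a correspondence between their closed points. We prove that corresponding points have the same Bass numbers, and that every closed point corresponds to one whose local ring has at least the same dimension. Hence Krull dimension, the Cohen--Macaulay defect, and the Cohen--Macaulay and Gorenstein properties are derived invariants of arbitrary noetherian schemes. No base ring, properness, separatedness, excellence or global dualizing complex is assumed. As an application, a variety with an isolated non-Gorenstein point is birational to every variety derived equivalent to it.
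\end{abstract}

\maketitle

\section*{Introduction}

The problem settled here is whether two noetherian schemes $X$ and $Y$ with equivalent derived categories have the same dimension, and whether one is Cohen--Macaulay when the other is. Both answers are affirmative (Corollary~\ref{global}). It makes no difference whether the equivalence is given on perfect complexes, on bounded coherent complexes, or on all complexes with quasi-coherent cohomology, see~\ref{three}.

For smooth projective varieties the dimension can be read from the Serre functor, as in the work of Bondal and Orlov \cite{BO}. Hern\'andez Ruip\'erez, L\'opez Mart\'in and Sancho de Salas \cite{HLS} obtained invariance of the Cohen--Macaulay and Gorenstein conditions for Fourier--Mukai partners projective over a field. Ballard \cite{Ba} developed a substitute for the Serre functor on singular projective schemes, and Olander \cite{Ol} compared the dimensions of smooth proper varieties under fully faithful functors by means of a variant of Rouquier dimension. To our knowledge the problem was open for general noetherian schemes. These need not have a dualizing complex, and $X\times Y$ need not be noetherian, so neither Serre functors nor the usual finiteness properties of integral kernels are available.

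We use instead Matlis duality at one closed point of each scheme. Following the preliminaries in \S\ref{prelim}, closed points $x\in X$ and $y\in Y$ are declared in \S\ref{basic} to be \emph{partners} for an equivalence $\Phi$ when $y$ lies in the support of $\Phi k(x)$. Every closed point has a partner. The Matlis dualities at $x$ and at $y$ belong to unrelated rings, but they agree on bimodules of finite length over both (Appendix~\ref{app}). This yields a local replacement, Proposition~\ref{key}, for the principle that equivalences commute with Serre functors.

The two main results are in \S\ref{main}. Theorem~\ref{bass} says:

\smallskip
\noindent\emph{If $x$ and $y$ are partners, then for every integer $i$,}
\[
\dim_{k(x)}\Ext^i_{\cO_{X,x}}\!\big(k(x),\cO_{X,x}\big)=\dim_{k(y)}\Ext^i_{\cO_{Y,y}}\!\big(k(y),\cO_{Y,y}\big).
\]

\noindent In particular partners have the same depth and the same type. Dimension requires a further argument, in which one moves away from $y$ along a formal curve into the Cohen--Macaulay locus. The outcome is Theorem~\ref{dim}:

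\smallskip
\noindent\emph{Every closed point $y\in Y$ has a partner $x$ with $\dim\cO_{X,x}\ge\dim\cO_{Y,y}$.}
\smallskip

There are two applications in \S\ref{appl}. The first is the global invariance statement above. The second, Theorem~\ref{localring}, recovers the local ring itself at any point of a variety through which there is no complete curve with constant Bass numbers. For instance, \emph{a normal surface or terminal threefold that is not Gorenstein is birational to every variety derived equivalent to it.}

\section{Preliminaries: boundedness of equivalences, complexes at a closed point, Koszul limits}\label{prelim}

\begin{para}\label{three}
All schemes are noetherian. We write $\D(X)$ for the derived category of $\cO_X$-complexes with quasi-coherent cohomology, $\Dbc(X)$ for its subcategory of complexes with bounded coherent cohomology, and $\Perf(X)$ for the perfect complexes. The same notation is used for rings. Grading is cohomological, and $\Hom^i(M,N):=\Hom(M,N[i])$.

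An object $M\in\Dbc(X)$ is perfect if and only if, for each $N\in\Dbc(X)$, one has $\Hom^i(M,N)=0$ for $i\gg0$. (For sufficiency take $N=k(x)$ with $x$ closed.) So an exact equivalence $\Dbc(X)\simeq\Dbc(Y)$ restricts to one of perfect complexes. The category $\Perf(X)$ has a unique dg enhancement \cite[Theorem B]{CNS}, and the derived category of that enhancement is $\D(X)$. Thus if $\Perf(X)\simeq\Perf(Y)$ then $\D(X)\simeq\D(Y)$.

From now on we fix an exact equivalence
\[
\Phi\colon\D(X)\longrightarrow\D(Y),
\]
with quasi-inverse $\Psi$. Enhancements play no further part.
\end{para}

\begin{para}
The following lemma is known; we indicate how it comes out of \cite{LN}.
\end{para}

\begin{sublem}\label{bounded}
There is an integer $w\ge0$ such that $\Phi$ and $\Psi$ send $\D^{\le0}$ into $\D^{\le w}$ and $\D^{\ge0}$ into $\D^{\ge-w}$. Both functors preserve $\Perf$ and $\Dbc$.
\end{sublem}

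\begin{proof}
Perfect complexes are the compact objects \cite[3.1.1]{BV}, so they are preserved. By \cite[Theorem 4.2]{LN} there are $G\in\Perf(Y)$ and an integer $a$ such that $H^jN\ne0$ implies $\Hom^i(G,N)\ne0$ for some $i\ge j-a$. Since $\Psi G$ is perfect, there is a $c$ with $\Hom^i(\Psi G,M)=0$ for all $M\in\D^{\le0}(X)$ and $i>c$. Hence $\Phi\D^{\le0}\subseteq\D^{\le a+c}$. The same reasoning applies to $\Psi$, and the lower bounds follow by taking orthogonals.

For $M\in\Dbc(X)$ and any $n$, there is a map $P\to M$ with $P$ perfect and cone in $\D^{\le-n}$ \cite[Theorem 4.1]{LN}. The cone of $\Phi P\to\Phi M$ lies in $\D^{\le w-n}$. As $n$ is arbitrary, $\Phi M$ has coherent cohomology.
\end{proof}

\begin{para}\label{point}
Let $x\in X$ be closed, let $(R,\fm,k)$ be the completion of $\cO_{X,x}$, and let $\iota\colon\Spec R\to X$ be the natural flat map. For $M\in\D(X)$ put $\widehat M_x:=\iota^*M$.

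An $R$-complex $A$ will be regarded as an object of $\D(X)$ by means of $\R\iota_*$, which is omitted from the notation. This functor preserves boundedness and lower bounds on cohomology. Call $A$ \emph{torsion} if its cohomology is $\fm$-power torsion. On torsion complexes $\R\iota_*$ is the exact skyscraper functor, and $\widehat A_x=A$. There are natural isomorphisms
\begin{equation}\label{adj}
\begin{aligned}
\Hom_X(M,A)&\cong\Hom_R(\widehat M_x,A)&&\text{for all $A$},\\
\Hom_X(A,M)&\cong\Hom_R(A,\widehat M_x)&&\text{for torsion $A$}.
\end{aligned}
\end{equation}
The first is adjunction. For the second, the cone of $M\to\R\iota_*\iota^*M$ is killed by $k\Lotimes_X-$, by the projection formula. It therefore receives no nonzero map from a complex supported at $x$ \cite[Proposition A.3]{ILN}.

If $M\in\Dbc(X)$, then
\begin{equation}\label{supp}
x\in\Supp M\iff\Hom^*(M,k)\ne0\iff\Hom^*(k,M)\ne0,
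\end{equation}
see, e.g., \cite[Lemma A.1 and Proposition A.3]{ILN}.

Let $\Dfl(R)$ consist of the complexes whose total cohomology has finite length, and put $\Perf_\fm(R):=\Perf(R)\cap\Dfl(R)$. Let $E_R$ be the injective hull of $k$. For $P\in\Perf_\fm(R)$ set
\[
\nu P:=P\Lotimes_RE_R\cong\Hom_R\big(\RHom_R(P,R),E_R\big)\in\Dfl(R).
\]
From \eqref{adj} one gets an isomorphism, natural in $P$ and in $M\in\D(X)$,
\begin{equation}\label{serre}
\Hom_X(M,\nu P)\cong\Hom_R\big(\Hom_X(P,M),E_R\big).
\end{equation}
\end{para}

\begin{para}\label{koszul}
We recall some local algebra; references are \cite[Chapter V]{Ha} and \cite{PSY}.

Fix generators of $\fm$, and let $K_n=K^R_n$ be the Koszul complex on their $n$-th powers, placed in degrees $\le0$. The $K_n$ form an inverse system, and their duals $K_n^*$ form a direct system with homotopy colimit
\[
\Gamma:=\R\Gamma_{\fm}R .
\]
If $C$ has finitely generated cohomology modules, then, $R$ being complete,
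\begin{equation}\label{complete}
C\cong\RHom_R(\Gamma,C)\qquad\text{and}\qquad H^i(C)\cong\varprojlim_nH^i(C\otimes_R K_n).
\end{equation}

For torsion $A$ one has $H^i(A)=\varinjlim\Hom^i_R(K_n,A)$. So the top cohomology of any object of $\Dfl(R)$ can be covered by a finite sum of shifted Koszul complexes. Repeating this with cones, one finds for each $N$ a map
\begin{equation}\label{approx}
P\to k\quad\text{with $P\in\Perf_\fm(R)$ and with cone in $\D^{\le-N}(R)$.}
\end{equation}

Let $D_R$ be the dualizing complex of $R$, normalized so that $D_R\Lotimes_R\Gamma\cong E_R$. It has support $\Spec R$, and its cohomology lies in degrees $\ge-\dim R$. If $\dim R/\fp=\dim R$, then $(D_R)_\fp$ is concentrated in degree $-\dim R$.

The \emph{Bass numbers} of $R$ are $\mu_j(R):=\dim_k\Ext^j_R(k,R)$; they are also those of $\cO_{X,x}$. The \emph{Bass series} at $x$ is $I_x(t):=\sum_j\mu_j(R)t^j$. Its order is $\depth R$, and its first nonzero coefficient is the type of $R$. It is a polynomial exactly when $R$ is Gorenstein. Since complexes of $k$-vector spaces split, Matlis duality gives
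\begin{equation}\label{split}
\RHom_R(k,R)\cong\bigoplus_{j\ge0}k^{\mu_j(R)}[-j],\qquad k\Lotimes_RE_R\cong\bigoplus_{j\ge0}k^{\mu_j(R)}[j].
\end{equation}
\end{para}

\section{The basic isomorphism}\label{basic}

\begin{para}\label{pairing}
Let $x\in X$ and $y\in Y$ be closed points, with complete local rings $(R,\fm,k)$ and $(S,\fn,l)$. For a torsion complex $A\in\D(R)$ and any $B\in\D(S)$, set
\[
\pr AB^i:=\Hom^i_Y(\Phi A,B)\cong\Hom^i_X(A,\Psi B).
\]
The ring $R$ acts through $A$, and $S$ acts through $B$, so this is a module over $R\otimes_\ZZ S$. Lemma~\ref{bounded} gives
\begin{equation}\label{vanish}
\pr AB^i=0\quad\text{if }A\in\D^{\le-a},\ B\in\D^{\ge b}\text{ and }i<a+b-w.
\end{equation}

If $A\in\Dfl(R)$ and $B\in\Dfl(S)$, then $\pr AB^i$ \emph{has finite length both over $R$ and over $S$.} Indeed, $\Psi B$ and $\Phi A$ have bounded coherent cohomology, so \eqref{adj} applies at $x$ and at $y$.

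We say that $x$ and $y$ are \emph{partners} if $\pr kl^*\ne0$. By \eqref{supp},
\[
\text{$x$ and $y$ are partners}\iff y\in\Supp\Phi k\iff x\in\Supp\Psi l .
\]
So $\Phi$ and $\Psi$ define the same relation. Every closed point of either scheme has a partner, since these supports are closed and nonempty.
\end{para}

\begin{prop}\label{key}
For $P\in\Perf_\fm(R)$ and $Q\in\Perf_\fn(S)$ there are isomorphisms of $R\otimes_\ZZ S$-modules, natural in $P$ and $Q$,
\[
\pr{\nu P}{\nu Q}^i\cong\pr PQ^i\qquad(i\in\ZZ).
\]
\end{prop}

\begin{proof}
After shifting $Q$ we may take $i=0$. Write $(-)^{\vee_R}$ and $(-)^{\vee_S}$ for the two Matlis duals. Applying \eqref{serre}, first on $Y$ and then on $X$, we get
\[
\Hom_Y(\Phi\nu P,\nu Q)\cong\Hom_Y(Q,\Phi\nu P)^{\vee_S}\cong\Hom_X(\Psi Q,\nu P)^{\vee_S}\cong\big(\Hom_X(P,\Psi Q)^{\vee_R}\big)^{\vee_S}.
\]
These isomorphisms are natural, hence linear over both rings. The module $\Hom_X(P,\Psi Q)=\pr PQ^0$ has finite length over both. By Lemma~\ref{matlis}, its mixed double dual is naturally isomorphic to it.
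\end{proof}

The next proposition removes the support condition on $Q$.

\begin{prop}\label{keylimit}
For every $Q\in\Perf(S)$ there are $S$-linear isomorphisms
\[
\pr{E_R}{Q\Lotimes_SD_S}^i\cong\pr\Gamma Q^i\qquad(i\in\ZZ).
\]
\end{prop}

We deduce this by passing to a limit, which the following lemma justifies.

\begin{sublem}\label{limit}
Let $A$ be the homotopy colimit of a sequence $A_1\to A_2\to\cdots$ in $\Dfl(R)$, and let $B\in\Dbc(S)$. Then
\[
\pr AB^i\cong\varprojlim_{n,m}\pr{A_n}{B\otimes_S K^S_m}^i .
\]
\end{sublem}

\begin{proof}
The complex $C_n:=\RHom_S\big((\widehat{\Phi A_n})_y,B\big)$ has finitely generated cohomology modules. By \eqref{adj} and \eqref{complete},
\[
\pr{A_n}B^i=H^i(C_n)=\varprojlim_mH^i(C_n\otimes_S K^S_m)=\varprojlim_m\pr{A_n}{B\otimes_S K^S_m}^i .
\]
Over a complete local ring, $\varprojlim^1$ vanishes on systems of finitely generated modules \cite[\S8]{Je}. So the Milnor sequence gives $\pr AB^i\cong\varprojlim_n\pr{A_n}B^i$.
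\end{proof}

\begin{proof}[Proof of Proposition~\ref{keylimit}]
Apply Proposition~\ref{key} to the pairs $\big((K^R_n)^*,\,Q\otimes_SK^S_m\big)$, and take the inverse limit over $n$ and $m$. The system $(K_n^R)^*$ has homotopy colimit $\Gamma$, and the system $\nu\big((K_n^R)^*\big)$ has homotopy colimit $\Gamma\Lotimes_RE_R\cong E_R$. The map $E_S\cong\R\Gamma_\fn D_S\to D_S$ induces isomorphisms
\[
\nu(Q\otimes_SK^S_m)\cong(Q\Lotimes_SD_S)\otimes_SK^S_m,
\]
compatible with the transition maps. Lemma~\ref{limit} now identifies both limits.
\end{proof}

\section{Bass numbers and dimension}\label{main}

\begin{thm}\label{bass}
If $x$ and $y$ are partners, then $I_x(t)=I_y(t)$.
\end{thm}

\begin{proof}
Keep the notation of \ref{pairing}, and fix $i$. For a large integer $N$, choose $P\to k$ over $R$ and $P'\to l$ over $S$ as in \eqref{approx}. Put $Q:=\RHom_S(P',S)\in\Perf_\fn(S)$, so that $\nu Q\cong\Hom_S(P',E_S)$. The maps
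\[
P\to k,\qquad \nu P\to k\Lotimes_RE_R
\]
have source and target in $\D^{\le0}$, and cones in $\D^{\le-N}$. The maps
\[
\RHom_S(l,S)\to Q,\qquad l\to\nu Q
\]
have source and target in $\D^{\ge0}$, and cones in $\D^{\ge N-1}$. So when $N$ is large enough, \eqref{vanish} and Proposition~\ref{key} give $S$-linear isomorphisms
\begin{equation}\label{compare}
\pr{k\Lotimes_RE_R}{l}^i\cong\pr{\nu P}{\nu Q}^i\cong\pr PQ^i\cong\pr k{\RHom_S(l,S)}^i .
\end{equation}

Let $h_j$ be the $S$-length of $\pr kl^j$. It is finite, and it is zero for $j<-w$. Insert the decompositions \eqref{split} into the outer terms of \eqref{compare}. By \eqref{vanish}, only finitely many summands contribute, and taking lengths gives
\[
\sum_j\mu_j(R)\,h_{i-j}=\sum_j\mu_j(S)\,h_{i-j}.
\]
This holds for all $i$, so $I_x(t)h(t)=I_y(t)h(t)$ in the domain $\ZZ((t))$, where $h(t):=\sum h_jt^j$. Since $x$ and $y$ are partners, $h(t)\ne0$.
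\end{proof}

\begin{thm}\label{dim}
Every closed point $y\in Y$ has a partner $x$ such that $\dim\cO_{X,x}\ge\dim\cO_{Y,y}$.
\end{thm}

The point $x$ is supplied by the next lemma. As before, $(S,\fn,l)$ is the complete local ring at $y$.

\begin{sublem}\label{choose}
Let $\fq\subset S$ be a prime with $\dim S/\fq=1$. There is a partner $x$ of $y$ such that, for the pairing attached to $x$ and $y$,
\[
\big(\pr\Gamma{S/\fq}^*\big)_\fq\ne0 .
\]
\end{sublem}

\begin{proof}
Put $B:=S/\fq$, choose $g\in\fn\setminus\fq$, and put $B_m:=B/g^mB$. Each $B_m$ has finite length, so $\Psi B_m$ has coherent cohomology, lying in degrees $[-w,w]$. Call a closed point $x\in X$ \emph{tame} if a single power of $g$ kills the stalks $H^*(\Psi B_m)_x$ for all $m$.

\emph{Step 1: some closed point is not tame.} Let $\cH^i:=H^i(\Psi B)$, and let $\cH:=\bigoplus_i\cH^i$. This is a finite sum of quasi-coherent sheaves, on which $g$ acts. The triangles $B\xrightarrow{g^m}B\to B_m$ give exact sequences
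\begin{equation}\label{bock}
0\to\cH^i/g^m\cH^i\to H^i(\Psi B_m)\to\ker\big(g^m|\cH^{i+1}\big)\to0 .
\end{equation}
In particular $\cH/g\cH$ is coherent. With $\cT_m:=\ker(g^m|\cH)$, the ascending chain $\cT_m+g\cH$ therefore has a largest member, say $\cT_r+g\cH$.

Suppose that $x$ is tame, with exponent $e$. By \eqref{bock}, $g^e$ kills $(\cH/g^{e+1}\cH)_x$. Hence
\[
\cH_x=(\cT_e+g\cH)_x=(\cT_r+g\cH)_x ,
\]
and so $g^r\cH_x=g^{r+1}\cH_x$. Let $T:=\bigcup_m(\cT_m)_x$. The displayed equality gives $T=(\cT_r)_x+gT$, while \eqref{bock} gives $g^eT=0$. Therefore $T=(\cT_r)_x$. It follows from \eqref{bock} that $g^{2r}$ kills $H^*(\Psi B_m)_x$ for all $m$. Note that $r$ does not depend on $x$.

If every closed point were tame, then $g^{2r}$ would kill the sheaves $H^*(\Psi B_m)$. An endomorphism of an object with cohomology in $[-w,w]$ that vanishes on cohomology has $(2w+1)$-st power zero. So $g^{2r(2w+1)}$ would be zero on every $\Psi B_m$, and hence on every $B_m$. That is false for large $m$.

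\emph{Step 2: a closed point $x$ that is not tame has the required properties.} Some $\Psi B_m$ has nonzero stalk at $x$, and $B_m$ is an iterated extension of copies of $l$. Thus $x$ is a partner of $y$.

Put $V^i:=\pr\Gamma B^i$. This is a module over the one-dimensional local domain $B$, so $V^i_\fq=V^i[1/g]$. Assume that this is zero for all $i$. By Lemma~\ref{limit}, $V^i$ is the inverse limit of a sequence of $S$-modules $V^i_n$ of finite length. In the limit topology it is completely metrizable, and it is the union of the closed subgroups $\ker(g^e|V^i)$. By Baire's theorem one of these is open, so contains the kernel of some map $V^i\to V^i_n$. Hence a power of $g$ kills $V^i$.

Choose $e$ such that $g^e$ kills $V^i$ for $-w\le i\le w+1$. By \eqref{adj} and \eqref{complete},
\[
\pr\Gamma{B_m}^i\cong H^i(\Psi B_m)_x\otimes_{\cO_{X,x}}R .
\]
The exact sequences $V^i\to\pr\Gamma{B_m}^i\to V^{i+1}$ then show that $x$ is tame, with exponent $2e$. This is a contradiction.
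\end{proof}

\begin{proof}[Proof of Theorem~\ref{dim}]
Let $n:=\dim S$. We may assume that $n>0$.

The primes at which $D_S$ is concentrated in degree $-n$ form an open set. By \ref{koszul}, this set meets the punctured spectrum of $S$. The punctured spectrum is a Jacobson scheme, so the open set contains a prime $\fq$ with $\dim S/\fq=1$. The ring $S_\fq$ is then Cohen--Macaulay, with canonical module $H^{-n}(D_S)_\fq$. Take $x$ as in Lemma~\ref{choose}, with complete local ring $R$. We show that $\dim R\ge n$.

Let $\mathbf u$ be a sequence in $\fq$ that is a system of parameters of $S_\fq$, and let $Q$ be the Koszul complex on $\mathbf u$ over $S$. Put
\[
S':=S/(\mathbf u),\qquad\omega:=H^{-n}(Q\Lotimes_SD_S).
\]
Then $\omega$ is a finitely generated $S'$-module. The sequence $\mathbf u$ is regular on $S_\fq$ and on its canonical module. So $Q_\fq\cong S'_\fq$ and $(Q\Lotimes_SD_S)_\fq\cong\omega_\fq[n]$, and $\omega_\fq$ is the injective hull of the residue field of the artinian ring $S'_\fq$.

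Consider the cohomological functor
\[
F^i(B):=\big(\pr\Gamma B^i\big)_\fq\qquad\big(B\in\Dbc(S)\big).
\]
If $B_\fq=0$, then some element of $S\setminus\fq$ acts as zero on $B$, so $F^*(B)=0$. Thus $F$ inverts every map that is an isomorphism at $\fq$. Using truncations we get
\begin{equation}\label{FQ}
F^i(Q)\cong F^i(S'),\qquad F^i(Q\Lotimes_SD_S)\cong F^{i+n}(\omega).
\end{equation}

Let $b$ be the least integer such that $F^b(B)\ne0$ for some finitely generated $S'$-module $B$. It exists by \eqref{vanish}, and because $F^*(S/\fq)\ne0$. For such a $B$, choose a map $B\to\omega^s$ that is injective at $\fq$, and let $C$ be its cokernel. The sequence $F^{b-1}(C)\to F^b(B)\to F^b(\omega)^s$ is exact, and its first term is zero. Hence $F^b(\omega)\ne0$.

Now let
\[
M:=\RHom_R\big(\Gamma,\ \iota^*\Psi(Q\Lotimes_SD_S)\big).
\]
This is a bounded-below object of $\D(R)$, on which $S$ acts by endomorphisms. By \eqref{adj}, $H^v(M)_\fq=F^v(Q\Lotimes_SD_S)$. So by \eqref{FQ}, the least $v$ with $H^v(M)_\fq\ne0$ is $b-n$.

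Since $E_R\cong D_R\Lotimes_R\Gamma$, we also have $\Ext^i_R(D_R,M)\cong\pr{E_R}{Q\Lotimes_SD_S}^i$. So Proposition~\ref{keylimit} and \eqref{FQ} give
\begin{equation}\label{low}
\Ext^i_R(D_R,M)_\fq\cong F^i(S')=0\qquad(i<b).
\end{equation}

Choose an associated prime $\fp$ of the nonzero $R$-module $W:=H^{b-n}(M)_\fq$. Let $e$ be the largest integer with $H^e(D_R)_\fp\ne0$; then $e\ge-\dim R$. The spectral sequence
\[
E_2^{u,v}=\Ext^u_R\big(D_R,H^v(M)\big)\ \Longrightarrow\ \Ext^{u+v}_R(D_R,M)
\]
is functorial in $M$, hence $S$-linear. Localize it at $\fq\subset S$ and at $\fp\subset R$. Both localizations pass inside $\Ext^u_R(D_R,-)$, because $D_R$ has a bounded-above resolution by finitely generated free modules. The localized $E_2^{u,v}$ vanishes when $u<-e$ or $v<b-n$. The corner term is
\[
\Hom_{R_\fp}\big(H^e(D_R)_\fp,\,W_\fp\big).
\]
It is nonzero, since the residue field of $R_\fp$ is a quotient of the first argument and a submodule of the second. Therefore $\Ext^{b-n-e}_R(D_R,M)_\fq\ne0$. By \eqref{low} we have $b-n-e\ge b$, so $n\le-e\le\dim R$.
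\end{proof}

\begin{subrem}
The proof selects a particular partner. We do not know whether every pair of partners has local rings of equal dimension, and this is not needed below.
\end{subrem}

\section{Applications}\label{appl}

\begin{para}
(Global invariants.) The \emph{Cohen--Macaulay defect} of $X$ is
\[
\cmd X:=\sup\{\,\dim\cO_{X,x}-\depth\cO_{X,x}\mid x\in X\text{ closed}\,\}.
\]
It is zero exactly when $X$ is Cohen--Macaulay. Like $\dim X$, it is allowed to be infinite.
\end{para}

\begin{subcor}\label{global}
Let $X$ and $Y$ be noetherian schemes. Suppose that there is an exact equivalence $\Perf(X)\simeq\Perf(Y)$, or $\Dbc(X)\simeq\Dbc(Y)$, or $\D(X)\simeq\D(Y)$. Then\textup:
\begin{itemize}
\item[\rm(i)] $\dim X=\dim Y$.
\item[\rm(ii)] $\cmd X=\cmd Y$. In particular, $X$ is Cohen--Macaulay if and only if $Y$ is.
\item[\rm(iii)] The same Bass series, and hence the same depths and types, occur at the closed points of $X$ and of $Y$. In particular, $X$ is Gorenstein if and only if $Y$ is.
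\end{itemize}
\end{subcor}

\begin{proof}
By \ref{three} there is an equivalence $\Phi$ as above. Assertion (iii) follows from Theorem~\ref{bass}, since every closed point has a partner.

For a closed point $y\in Y$, Theorems~\ref{dim} and~\ref{bass} give a closed point $x\in X$ with $\dim\cO_{X,x}\ge\dim\cO_{Y,y}$ and $\depth\cO_{X,x}=\depth\cO_{Y,y}$. Taking suprema gives $\dim X\ge\dim Y$ and $\cmd X\ge\cmd Y$. The opposite inequalities come from $\Psi$.
\end{proof}

\begin{para}
(Recovering local rings.) Theorem~\ref{bass} confines the partners of a point to a locus on which the Bass series is constant. When that locus is small, the equivalence determines the local ring.
\end{para}

\begin{subthm}\label{localring}
Let $X$ be separated and of finite type over a field, and let $x\in X$ be closed. Suppose that there is no complete irreducible curve through $x$ all of whose closed points have Bass series $I_x(t)$. Then $\cO_{X,x}\cong\cO_{Y,y}$ for every partner $y$ of $x$.
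\end{subthm}

Complete curves enter through the following lemma, which holds for all noetherian $X$ and $Y$.

\begin{sublem}\label{affine}
If $y\in Y$ is closed, then every reduced affine closed subscheme $C\subseteq X$ contained in $\Supp\Psi k(y)$ has dimension at most zero.
\end{sublem}

\begin{proof}
Write $C=\Spec A$ and $l=k(y)$. The group
\[
N^i:=\Hom^i_X(\cO_C,\Psi l)\cong\Hom^i_Y(\Phi\cO_C,l)
\]
is the finitely generated $A$-module of sections of $\mathcal Ext^i_X(\cO_C,\Psi l)$. It is also a finite-dimensional $l$-vector space. The two actions generate a commutative ring of endomorphisms of $N^i$, which is finite over $l$ and finite over $A$. Hence $N^i$ is supported at closed points of $C$.

Each generic point $\xi$ of $C$ lies in $\Supp\Psi l$, so $\Ext^*_{\cO_{X,\xi}}\big(k(\xi),(\Psi l)_\xi\big)\ne0$. Thus $\xi$ is in the support of some $N^i$, and is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{localring}]
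Let $l:=k(y)$ and $Z:=\Supp\Psi l$. The closed set $Z$ contains $x$. It is connected, because the endomorphism ring of $\Psi l$ is a field. By Theorem~\ref{bass}, all its closed points have Bass series $I_x(t)$. If $Z\ne\{x\}$, then $Z$ contains an irreducible curve through $x$. By Lemma~\ref{affine} this curve is not affine, so it is complete, contrary to hypothesis. Thus $Z=\{x\}$.

Let $\mathcal P_x\subseteq\Perf(X)$ consist of the complexes with zero stalk at $x$, and define $\mathcal P_y$ similarly. By Nakayama's lemma, a perfect complex $P$ is in $\mathcal P_x$ if and only if $\Hom^*(P,\Psi l)=0$. By \eqref{supp}, this means that $\Phi P\in\mathcal P_y$. So $\Phi$ identifies the right orthogonals $\mathcal P_x^\perp$ and $\mathcal P_y^\perp$.

Let $j\colon\Spec\cO_{X,x}\to X$ be the natural map. The functor $\R j_*$ is fully faithful, and we claim that its essential image is $\mathcal P_x^\perp$. The image lies in $\mathcal P_x^\perp$ by adjunction. Conversely, let $M\in\mathcal P_x^\perp$, and let $N$ be the cone of $M\to\R j_*j^*M$. Then $N\in\mathcal P_x^\perp$ and $N_x=0$. If $\xi\in X$ does not specialize to $x$, then there is a $P\in\mathcal P_x$ with support $\overline{\{\xi\}}$ \cite[Lemma 3.4]{Th}. As $\mathcal P_x$ is closed under tensoring with perfect complexes, $\R\mathcal Hom(P,N)=0$, and so $N\Lotimes_X k(\xi)=0$. The same vanishing holds when $\xi$ specializes to $x$, since $N_x=0$. Hence $N=0$, see \cite[Proposition A.2]{ILN}. This proves the claim.

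The same argument applies on $Y$, so we obtain an exact equivalence $\D(\cO_{X,x})\simeq\D(\cO_{Y,y})$. It takes $\cO_{X,x}$ to a perfect complex $L$ with endomorphism ring $\cO_{X,x}$ and with $\Hom^i(L,L)=0$ for $i\ne0$. A minimal free complex whose extreme terms are $s$ degrees apart has a nonzero self-map of degree $s$. So $L$ is a shifted free module. Its rank is one, because its endomorphism ring is commutative.
\end{proof}

\begin{subcor}\label{birational}
Let $X$ and $Y$ be integral separated schemes of finite type over a field, with an exact equivalence $\Perf(X)\simeq\Perf(Y)$ linear over that field. If $X$ has a non-Gorenstein closed point $x$ lying on no complete curve of non-Gorenstein points, then some neighborhood of $x$ is isomorphic to an open subscheme of $Y$. In particular, $X$ and $Y$ are birational.
\end{subcor}

\begin{proof}
The passage to $\Phi$ in \ref{three} can be made linearly over the field. The Bass series detects the Gorenstein property, so Theorem~\ref{localring} applies. Its proof gives an isomorphism of local algebras over the field, and any such isomorphism extends to open neighborhoods.
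\end{proof}

\begin{subrem}
The hypothesis of Corollary~\ref{birational} holds for every non-Gorenstein variety with isolated singularities. Some condition of this kind is necessary. An abelian variety is derived equivalent to its dual \cite{Mu}, and there are derived equivalent smooth Calabi--Yau threefolds that are not birational \cite{BC}.
\end{subrem}

\appendix

\section{Matlis duals over two rings}\label{app}

Let $(R,\fm,k)$ and $(S,\fn,l)$ be noetherian local rings, and put $T:=R\otimes_\ZZ S$. Let $\mathcal F$ be the category of $T$-modules that have finite length over $R$ and over $S$. The lemma below, used in Proposition~\ref{key}, is an instance of the uniqueness of injective hulls. The isomorphism it provides involves a choice, but a single choice serves for all of $\mathcal F$.

\begin{lem}\label{matlis}
The functors $(-)^{\vee_R}=\Hom_R(-,E_R)$ and $(-)^{\vee_S}=\Hom_S(-,E_S)$, from $\mathcal F$ to $T$-modules, are isomorphic. Consequently both take $\mathcal F$ to itself, and there is a $T$-linear isomorphism $(M^{\vee_R})^{\vee_S}\cong M$, natural in $M\in\mathcal F$.
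\end{lem}

\begin{proof}
The class $\mathcal F$ is closed under submodules, quotients and finite direct sums. Let $\mathcal G$ be the category of $T$-modules that are sums of submodules belonging to $\mathcal F$. Let $E'$ be the largest submodule of the injective $T$-module $\Hom_R(T,E_R)$ that lies in $\mathcal G$. Then $E'$ is an injective object of $\mathcal G$, and there are natural $T$-linear isomorphisms
\[
\Hom_T(M,E')\cong\Hom_R(M,E_R)\qquad(M\in\mathcal G).
\]

Being a sum of modules of finite length, $E'$ has essential socle. A simple object $L$ of $\mathcal F$ is a residue field of $T$, finite over $k$. So $\Hom_T(L,E')\cong\Hom_k(L,k)$ is one-dimensional over $L$. Thus $E'$ is an injective hull in $\mathcal G$ of the direct sum of the simple objects of $\mathcal F$, each taken once.

This description is symmetric in $R$ and $S$. Hence $E'$ is isomorphic to the module constructed in the same way from $E_S$, and the first assertion follows. The rest is Matlis duality over $R$.
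\end{proof}

\end{document}
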